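\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\bm{A}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bJ}{\bm{J}}
\newcommand{\bI}{\bm{I}}
\newcommand{\bq}{\bm{q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\textsc{Global Existence and Modified Scattering for the Many-body Maxwell-Schr\"odinger System with Like Charges}}
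\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ quantum particles with charges of the same sign, coupled to the classical electromagnetic field that they generate. For localized initial data of any size and a sufficiently large speed of light, we prove that the local solution constructed by Petersen is global, and we determine its behavior for large times. The field scatters. The wave function is asymptotically free up to Dollard's phase and a second logarithmic phase, which is produced by the retarded magnetic potential of the outgoing charge. The Coulomb interactions are neither smoothed nor assumed to be weak. The main tool is an $N$-body propagation estimate that improves the pseudoconformal growth rate $t^{1/2}$ to $t^\delta$ for every $\delta>0$.
\end{abstract}

\section{Introduction}

The many-body Maxwell-Schr\"odinger system describes $N$ spinless quantum particles, with masses $m_j>0$ and charges $Q_j$, together with a classical electromagnetic field. In Coulomb gauge and in Gaussian units with $\hbar=1$ the equations are
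\begin{equation}\label{MS}
\Box\bA=\frac{4\pi}{c}P\bJ,\qquad
i\partial_t\psi=\Bigl(\sum_{j=1}^N\frac{1}{2m_j}\nabla_{j,\bA}^2+U\Bigr)\psi,\qquad \Div\bA=0.
\end{equation}
The unknowns are $\psi(t):\R^{3N}\to\mathbb C$ and $\bA(t):\R^3\to\R^3$. We write $\Box=c^{-2}\partial_t^2-\Delta$ and $\nabla_{j,\bA}=i\nabla_j+\frac{Q_j}{c}\bA(x_j)$, and $P$ is the Helmholtz projection. The Coulomb energy and the current are
\[
U(x)=\sum_{j<k}\frac{Q_jQ_k}{|x_j-x_k|},\qquad
\bJ=-\sum_{j=1}^N\frac{Q_j}{m_j}\re\int\overline\psi\,\nabla_{j,\bA}\psi\,dx_j',
\]
where $x_j'$ stands for all variables except $x_j$. The field energy may be added to the Hamiltonian, which only multiplies $\psi$ by a time dependent phase \cite[Section 3]{P}. The system is autonomous, and it is convenient to prescribe the data at time $1$:
\begin{equation}\label{data}
\psi(1)=\psi_0,\qquad \bA(1)=\bA_0,\qquad \partial_t\bA(1)=\bA_1 .
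\end{equation}

Petersen \cite{P} proved that this problem has a unique local solution for data in $H^2\times H^{3/2}\times H^{1/2}$. Kieffer \cite{K} constructed global weak solutions of the corresponding system with spin. We know of no earlier result on the large time behavior of either system for $N\geq2$.

Two simpler models have been studied at length. The first is the one-body Maxwell-Schr\"odinger system with a Hartree term. Its global theory is due to Guo, Nakamitsu and Strauss \cite{GNS}, Nakamura and Wada \cite{NW}, and Bejenaru and Tataru \cite{BT}. Modified wave operators were constructed by Tsutsumi \cite{T}, Shimomura \cite{Sh}, and Ginibre and Velo \cite{GV1}. These scattering results prescribe the asymptotic behavior and then look for a solution. For the Maxwell-Dirac system, the asymptotics of small solutions of the initial value problem are described by Herr, Ifrim and Spitz \cite{HIS} and by Cho and Lee \cite{CL}.

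The second model is the linear Coulomb problem
\begin{equation}\label{Coul}
i\partial_t\psi=\Bigl(-\sum_{j=1}^N\frac{\Delta_j}{2m_j}+U\Bigr)\psi,
\end{equation}
which is the formal limit of \eqref{MS} as $c\to\infty$. Dollard \cite{Do} found its modified wave operators. Asymptotic completeness is a theorem of Derezi\'nski \cite{De}; see also Sigal and Soffer \cite{SS}. These completeness theorems give no rate of convergence. A rate matters for \eqref{MS}, because the field depends on the entire history of the current and acts back on the particles through a long range force.

In this paper we solve the scattering problem for the initial value problem \eqref{MS}--\eqref{data}, for any number of like charges and weak coupling to the radiation field. Let $\Sigma$ be the space of $\psi\in H^2(\R^{3N})$ with $\jp{x}^2\psi\in L^2$. We measure the data by
\[
\eta=\|\psi_0\|_{H^2}+\|\jp{x}^2\psi_0\|_{L^2},\qquad
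\mu=\sum_{|\alpha|\leq3}\bigl(\|\jp{x}^3\partial^\alpha\bA_0\|_{L^2}+c^{-1}\|\jp{x}^3\partial^\alpha\bA_1\|_{L^2}\bigr).
\]

\begin{theorem}\label{main}
Let $N\geq2$, let $Q_jQ_k>0$ for all $j,k$, and let $0<\delta\leq\frac1{24}$. There is an $\varepsilon_0>0$, depending only on $\delta$, $N$, the masses and the charges, with the following property. Suppose that $c\geq1$, $\Div\bA_0=\Div\bA_1=0$ and
\begin{equation}\label{small}
\varepsilon:=c^{-1/3}(\eta^2+\mu)\leq\varepsilon_0 .
\end{equation}
Then the unique local solution of \eqref{MS}--\eqref{data} extends to all $t\geq1$ and has the following properties.
\begin{enumerate}
\item[\textup{(i)}] For all $j$ and all $t\geq1$,
\[
\|\psi(t)\|_{H^2}\lesssim\eta,\qquad
\|(m_jx_j+it\nabla_j)\psi(t)\|_{L^2}\lesssim\eta t^\delta,\qquad
\|\nabla\bA(t)\|_{L^\infty}\lesssim(\eta^2+\mu)t^{-1}.
\]
\item[\textup{(ii)}] There are $W\in L^2(\R^{3N})$ and $\bA_\infty\in L^3(\R^3;\R^3)$ such that
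\begin{equation}\label{asym}
\Bigl\|\psi(t)-t^{-\frac{3N}2}\exp\Bigl(i\sum_{j}\frac{m_j|x_j|^2}{2t}-i\Theta\Bigl(\frac xt\Bigr)\log t\Bigr)W\Bigl(\frac xt\Bigr)\Bigr\|_{L^2}\lesssim\eta t^{-\frac1{24}},
\end{equation}
where
\[
\Theta(v)=\sum_{j<k}\frac{Q_jQ_k}{|v_j-v_k|}-\sum_j\frac{Q_j}{c}\,v_j\cdot\bA_\infty(v_j).
\]
The field $\bA_\infty$ is determined by $W$. With $\rho_j^\infty=\int|W|^2dv_j'$ and $\bI_\infty(y)=y\sum_jQ_j\rho_j^\infty(y)$,
\begin{equation}\label{Ainf}
\bA_\infty=4\pi\int_0^1\frac{\sin(c(1-s)|\nabla|)}{|\nabla|}\,P\bigl[s^{-3}\bI_\infty(\cdot/s)\bigr]\,ds .
\end{equation}
\item[\textup{(iii)}] There is a finite energy solution $\bA_+$ of $\Box\bA_+=0$ such that
\begin{gather*}
\|\nabla(\bA-\bA_+)(t)\|_{L^2}+c^{-1}\|\partial_t(\bA-\bA_+)(t)\|_{L^2}\lesssim\eta^2t^{-\frac12},\\
\|\bA(t)-t^{-1}\bA_\infty(\cdot/t)\|_{L^3}\lesssim(\eta^2+\mu)t^{-\frac1{12}}.
\end{gather*}
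\end{enumerate}
The implicit constants depend only on $\delta$, $N$, the masses and the charges.
\end{theorem}

The function $t^{-1}\bA_\infty(x/t)$ is the retarded potential of a charge cloud that expands freely from the origin with the asymptotic velocity distribution. Since the estimates are uniform in $c$, they also justify the Coulomb model \eqref{Coul} on an infinite time interval.

\begin{corollary}\label{limit}
In the situation of Theorem \ref{main}, let $\psi^C$ solve \eqref{Coul} with $\psi^C(1)=\psi_0$. Then $\psi^C$ satisfies \eqref{asym} with $\Theta=U$ and some profile $W^C$, and
\[
\|W-W^C\|_{L^2}+\sup_{t\geq1}\bigl\||\psi(t)|-|\psi^C(t)|\bigr\|_{L^2}\lesssim\eta\,\varepsilon^{1/3}.
\]
\end{corollary}

\begin{remark}
For fixed $c$, condition \eqref{small} says that the data are small. For fixed data of any size, in particular for every normalized $\psi_0\in\Sigma$, it holds once $c$ is large. In both cases the Coulomb interaction keeps its full strength. No assumption is made on $\psi_0$ near the collision set, or at velocities close to $c$. Negative times are covered by the symmetry $(\psi,\bA)(t)\mapsto(\overline\psi,-\bA)(2-t)$.
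\end{remark}

\begin{remark}
Charges of opposite sign can form bound clusters, and we do not treat that case. Some restriction like \eqref{small} is natural, because the magnetic self-interaction can be attractive: for $N=1$ it produces travelling waves \cite{PS}. We have not tried to optimize the exponents.
\end{remark}

Section \ref{motivation} introduces self-similar variables and explains the idea of the proof, and Section \ref{prelim} collects known facts. The $N$-body propagation estimate, Theorem \ref{prop}, is proved in Section \ref{schr}. To our knowledge it is new even for \eqref{Coul} when $N\geq3$. Section \ref{wave} treats the wave equation. The two sets of estimates are combined in Section \ref{boot}, and the asymptotics are derived in Section \ref{asymptotics}.

We write $\|\cdot\|_p$ for the $L^p$-norm and $\|\cdot\|=\|\cdot\|_2$. The inner product $(\cdot,\cdot)$ is antilinear in its first entry, $W^{s,p}$ is the Bessel potential space, $|\nabla|=(-\Delta)^{1/2}$ and $\jp x=(1+|x|^2)^{1/2}$. For functions of $v\in\R^{3N}$ we put $\|f\|_{p;j}=\|f\|_{L^p_{v_j}L^2_{v_j'}}$. The symbol $\Omega$ stands for the rotation fields $\Omega_{kl}=y^k\partial_l-y^l\partial_k$ on $\R^3$, acting componentwise. \emph{A dot always denotes the derivative $t\partial_t$.} Unless stated otherwise, implicit constants are as in Theorem \ref{main}.

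\section{Motivation for the Method}\label{motivation}

Following Ginibre and Velo \cite{GV1,GV2}, we replace $(\psi,\bA)$ by $(w,\bb)$, where
\begin{equation}\label{change}
\psi(t,x)=t^{-\frac{3N}2}e^{i\sum_jm_j|x_j|^2/2t}\,w(t,x/t),\qquad
\ba=\bA/c,\qquad \bb(t,y)=t\,\ba(t,ty).
\end{equation}
The map $\psi(t)\mapsto w(t)$ is unitary, and it turns $m_jx_j+it\nabla_j$ into $i\nabla_j$. Put
\[
D_j=i\nabla_j+Q_j\bb(v_j),\qquad T_{\bb}=\sum_j\frac{D_j^2}{2m_j},\qquad T=T_0,\qquad V=-\sum_jQ_j\,v_j\cdot\bb(v_j).
\]
A direct computation shows that the Schr\"odinger equation becomes
\begin{equation}\label{weq}
i\dot w=\cK w,\qquad \cK=t^{-1}T_{\bb}+U+V .
\end{equation}
With $\rho_j=\int|w|^2dv_j'$ and $\bq_j=-m_j^{-1}\re\int\overline wD_jw\,dv_j'$ we have
\begin{equation}\label{current}
\partial_t\rho_j=-t^{-2}\Div\bq_j,\qquad
\bJ(t,x)=t^{-3}\bI(t,x/t),\qquad
\bI=\sum_jQ_j\bigl(y\rho_j+t^{-1}\bq_j\bigr).
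\end{equation}

The rest of this section is heuristic and is not used in the proofs. If $\|\nabla w\|$ grows slowly, then $\rho_j$ converges by \eqref{current}. In that case $\bb$ converges too, and \eqref{weq} reduces to $i\dot w\approx\Theta w$. So the problem is to bound $\|\nabla w\|$.

Suppose that $\bb=0$, so that the generator is
\[
K=t^{-1}T+U .
\]
Since $\dot K=-t^{-1}T\leq0$, the expectation of $K$ decreases. This is the pseudoconformal law \cite{GV0}. It gives $\|\nabla w\|\lesssim t^{1/2}$, which is far too weak for our estimates of the field. Along a classical trajectory one can do better. The bound $U\leq K(1)$ gives $|\nabla U|\lesssim K(1)^2$, so the momentum changes by at most $CK(1)^2\log t$. The quantum version of this argument would use $\|K^2w\|^2$. This involves four derivatives of $w$, while our estimates control essentially one derivative of $\bb$.

We therefore use a function of $K$ that behaves like $K^4$ for $K\ll t^{1/3}$ and like $tK$ for $K\gg t^{1/3}$. It costs only one derivative. The truncation creates an error where $U$ is large compared with $t^{1/3}$. The repulsion expels the particles quickly from this region, and a Morawetz estimate makes the error small.

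\section{Preliminaries}\label{prelim}

Since the charges have the same sign, $U$ is comparable to $\max_{j<k}|v_j-v_k|^{-1}$ and $|\nabla U|\lesssim U^2$. The inequalities of Hardy, Sobolev and H\"older give
\begin{equation}\label{hardy}
\|Uf\|+\|f\|_{6;j}\lesssim\|\nabla f\|,\qquad \|\phi(v_j)f\|\lesssim\|\phi\|_3\|\nabla f\|
\end{equation}
for $f\in H^1(\R^{3N})$. We use these bounds without further comment.

The repulsion enters through two classical positivity properties. The second is a many-body Morawetz inequality in the tradition of Lavine \cite{L}, Lin and Strauss \cite{LS}, and Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}. Define
\[
X_j=\sum_{k\neq j}m_k\frac{v_j-v_k}{|v_j-v_k|},\qquad X=(X_1,\dots,X_N),\qquad M=-i\bigl(X\cdot\nabla+\tfrac12\Div X\bigr).
\]
The operator $M$ is symmetric on $H^1$, and $\|Mf\|\lesssim\|\nabla f\|$.

\begin{lemma}\label{positive}
There is a $\kappa>0$ such that, for all $f\in H^2$, all $t>0$ and all bounded divergence free $\bb$,
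\begin{equation}\label{pos}
\re(Uf,T_{\bb}f)\geq0,\qquad 2\im(Mf,Kf)\geq\kappa\|Uf\|^2 .
\end{equation}
In particular, $\|Uf\|\leq\|Kf\|$.
\end{lemma}

\begin{proof}
For $\sigma>0$ put $r_\sigma(y)=(|y|^2+\sigma^2)^{1/2}$. On $\R^3$ this function is convex, and $\Delta r_\sigma^{-1}\leq0$ and $\Delta^2r_\sigma\leq0$. Let $U_\sigma=\sum_{j<k}Q_jQ_k/r_\sigma(v_j-v_k)$. Then
\[
\re(U_\sigma f,D_j^2f)=\int U_\sigma|D_jf|^2-\frac12\int(\Delta_jU_\sigma)|f|^2\geq0 .
\]
Letting $\sigma\to0$ gives the first inequality, and expanding $\|Kf\|^2$ gives the last assertion.

Next let $\theta=\sum_{j<k}m_jm_kr_\sigma(v_j-v_k)$, and define $M_\sigma$ like $M$ with $X^\sigma_j=m_j^{-1}\nabla_j\theta$. With $\Delta_m=\sum_jm_j^{-1}\Delta_j$, integration by parts gives
\[
2\im(M_\sigma f,Tf)=\sum_{j,k}\int\frac{\nabla_j\overline f\cdot(\nabla_j\nabla_k\theta)\nabla_kf}{m_jm_k}-\frac14\int(\Delta_m^2\theta)|f|^2\geq0
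\]
and $2\im(M_\sigma f,Uf)=-\int X^\sigma\cdot\nabla U\,|f|^2$. By dominated convergence,
\[
2\im(Mf,Kf)\geq\sum_{j<k}Q_jQ_k\int\frac{(X_j-X_k)\cdot(v_j-v_k)}{|v_j-v_k|^3}|f|^2 .
\]
The map $y\mapsto y/|y|$ is monotone. Hence each third particle makes a nonnegative contribution to $(X_j-X_k)\cdot(v_j-v_k)$, and this quantity is at least $(m_j+m_k)|v_j-v_k|$.
\end{proof}

We call a vector potential \emph{admissible} on a compact time interval if it is divergence free and belongs to $C_tH^{3/2}\cap W_t^{1,1}L^4$. We need the following results of Petersen.

\begin{theorem}[{\cite[Theorem 1, Corollary 8, Lemmas 4, 11, 15 and 16]{P}}]\label{local}
\leavevmode
\begin{enumerate}
\item[\textup{(a)}] For data in $H^2\times H^{3/2}\times H^{1/2}$ with $\Div\bA_0=\Div\bA_1=0$, the problem \eqref{MS}--\eqref{data} has a unique local solution with $(\psi,\bA,\partial_t\bA)$ continuous in this space. The potential $\bA$ is admissible. For fixed parameters, the time of existence is bounded below in terms of the norm of the data.
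\item[\textup{(b)}] For admissible $\bA$, the linear Schr\"odinger equation in \eqref{MS} has a unitary propagator, which is strongly continuous on $L^2$ and on $H^2$. Every distributional solution in $C_tL^2$ of the inhomogeneous equation with source in $L^1_tL^2$ is given by Duhamel's formula.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{weights}
If $\bA$ is admissible and the initial value belongs to $\Sigma$, then the solution $\psi$ of the linear Schr\"odinger equation belongs to $C_t\Sigma$. Consequently $w\in C_t\Sigma\cap C^1_tL^2$.
\end{lemma}

\begin{proof}
Let $\chi=\jp x(1+\jp x/n)^{-1}$. The function $\chi^2\psi$ solves the inhomogeneous equation with a source of norm $\lesssim(1+\|\ba\|_3)\|\chi\psi\|_{H^1}$, uniformly in $n\geq1$. Integration by parts gives $\|\chi\psi\|_{H^1}\lesssim\|\chi^2\psi\|+\|\psi\|_{H^2}$. So Gronwall's inequality bounds $\|\chi^2\psi\|$ uniformly in $n$. In the limit $n\to\infty$ we obtain Duhamel's formula for $\jp x^2\psi$ with a source in $L_t^\infty L^2$, and this shows that $\jp x^2\psi\in C_tL^2$. The statement on $w$ follows from \eqref{change}.
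\end{proof}

We denote by $\cU(t,s)$ the unitary propagator of \eqref{weq}, obtained from Theorem \ref{local}(b) through \eqref{change}.

\section{The Many-Body Schr\"odinger Equation}\label{schr}

In this section $\bA$ is a given admissible potential on an interval $[1,t_*]$. All estimates are uniform in $t_*$. We put
\[
\|\bb\|_Y=\sup_{1\leq t\leq t_*}\Bigl(\|\bb\|_3+\|\Omega\bb\|_3+t^{-\frac18}\|\bb\|_\infty+t^{-1}\|\nabla\bb\|_\infty+t^{-\frac32}\|\nabla^2\bb\|_2\Bigr).
\]

\begin{theorem}\label{prop}
For every $\gamma\in(0,1)$ there are $\beta,C_\gamma>0$ such that $\|\bb\|_Y\leq\beta$ implies
\[
\|\nabla\,\cU(t,s)f\|\leq C_\gamma\,(t/s)^\gamma\bigl(\|\nabla f\|+s\|f\|\bigr)
\]
for all $f\in H^1(\R^{3N})$ and $1\leq s\leq t\leq t_*$.
\end{theorem}

The proof uses a large parameter $R\geq1$. Until the end of that proof, $C$ and all implicit constants are independent of $R$ and $\gamma$. Let
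\[
\Lambda=Rt^{1/3},\qquad h=(\Lambda/t)^{1/2},\qquad G=\Lambda(K+\Lambda)^{-1},\qquad S=1-G,\qquad \omega=\frac{U}{U+\Lambda},
\]
and introduce the norm
\[
\|f\|_\Lambda^2=t\,(f,(K+\Lambda)f)=(f,Tf)+t\,(f,(U+\Lambda)f).
\]
The operators $G$ and $S$ commute with $K$ and are contractions for both $\|\cdot\|$ and $\|\cdot\|_\Lambda$. They preserve $\Sigma$, as one sees by commuting the resolvent with the weights of Lemma \ref{weights}. Since $KG=\Lambda S$, Lemma \ref{positive} gives
\begin{equation}\label{UG}
\|UGf\|\leq\Lambda\|Sf\|,\qquad \|U(K+\Lambda)^{-1}f\|\leq\|f\|,\qquad \|\nabla(K+\Lambda)^{-1}f\|\lesssim h^{-1}\|f\| .
\end{equation}
The function $\omega$, extended by $1$ to the collision set, is Lipschitz and satisfies
\begin{equation}\label{omega}
0\leq\omega\leq1,\qquad \Lambda\omega\leq U,\qquad |\nabla\omega|\lesssim\Lambda\omega^2,\qquad U=\Lambda\omega+U\omega .
\end{equation}

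The next lemma says that $S$ dominates $\omega$, and that the two almost commute when $h$ is small. It reflects the semiclassical nature of low energies for slowly decaying repulsive potentials, which is known from the two-body problem \cite{Na}. The first estimate is of Agmon type \cite{A}.

\begin{lemma}\label{resolvent}
There is an $h_0\in(0,1)$ such that, for $h\leq h_0$,
\begin{align}
\|\omega^aGf\|_\Lambda&\lesssim(t\Lambda)^{1/2}\|\omega^af\|,&&a=0,1,2,3,\label{R1}\\
\|[S,\omega^a]f\|_\Lambda&\lesssim\Lambda\|\omega^{a+1}f\|,\quad\text{hence}\quad\|[S,\omega^a]f\|\lesssim h\|\omega^{a+1}f\|,&&a=1,2,\label{R2}\\
\|\omega^{a+1}f\|&\lesssim\|\omega^aSf\|,&&a=0,1,2,\label{R3}\\
\|\nabla Gf\|+\|\nabla Sf\|&\lesssim\|\nabla f\|.\label{R4}
\end{align}
\end{lemma}

\begin{proof}
Let $\chi=\omega^a$ and $g=Gf$. Testing the equation $(K+\Lambda)g=\Lambda f$ against $\chi^2g$ gives
\[
\|\chi g\|_\Lambda^2=t\Lambda\re(\chi g,\chi f)+\sum_j\frac1{2m_j}\|g\nabla_j\chi\|^2 .
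\]
The sum is $\lesssim\Lambda^2\|\chi g\|^2\leq h^2\|\chi g\|_\Lambda^2$ and can be absorbed. This proves \eqref{R1}. It follows that
\begin{equation}\label{R5}
\|\omega^aGf\|+(t\Lambda)^{-1/2}\|\omega^a\nabla Gf\|\lesssim\|\omega^af\|,\qquad a=0,1,2,3.
\end{equation}

The function $e=[S,\chi]f=\chi g-G\chi f$ satisfies
\[
\|e\|_\Lambda^2=\sum_j\frac1{2m_j}\bigl((\nabla_je,g\nabla_j\chi)-(e\nabla_j\chi,\nabla_jg)\bigr).
\]
By \eqref{omega} and \eqref{R5}, the right side is $\lesssim\Lambda\|\omega^{a+1}f\|\,\|e\|_\Lambda$. This gives \eqref{R2}.

By \eqref{UG} we have $\|\omega f\|\leq\|Sf\|+\Lambda^{-1}\|UGf\|\leq2\|Sf\|$, which is \eqref{R3} for $a=0$. Applying this to $\omega^af$ and using \eqref{R2} gives
$\|\omega^{a+1}f\|\leq2\|\omega^aSf\|+Ch\|\omega^{a+1}f\|$. The other two cases follow.

Finally, $(K+\Lambda)\nabla g=\Lambda\nabla f-g\nabla U$ in $H^{-1}$. Pair this identity with $(K+\Lambda)^{-1}\phi$ for $\phi\in L^2$. By \eqref{UG} and $|\nabla U|\lesssim U^2$ we get $\|\nabla g\|\lesssim\|\nabla f\|+\|Ug\|$. Moreover,
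\[
\|Ug\|\leq\|GKf\|\leq t^{-1}\|GTf\|+\|Uf\|\lesssim(h+1)\|\nabla f\| .
\]
This proves \eqref{R4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prop}]
By density and weak lower semicontinuity we may assume that $f\in\Sigma$. Let $w=\cU(t,s)f$ and $\ell=\|\nabla w\|$, and suppose that $\|\bb\|_Y\leq\beta\leq1$.

\medskip\noindent\emph{Step 1. The magnetic terms.} Write $\cK=K+\cB$, where
\[
\cB=\frac it\sum_j\frac{Q_j}{m_j}\bb(v_j)\cdot\nabla_j+\sum_j\phi_j(v_j),\qquad
\phi_j(y)=\frac{Q_j^2}{2m_jt}|\bb(y)|^2-Q_j\,y\cdot\bb(y).
\]
The operator $\cB$ is symmetric on $\Sigma$. Since $\Div\bb=0$,
\begin{equation}\label{null}
\partial_l(y\cdot\bb)=b^l+\sum_k\Omega_{kl}b^k .
\end{equation}
Therefore $\|\nabla\phi_j\|_3\lesssim\beta$. For $g_1,g_2\in\Sigma$ consider the commutator form
\[
\cC(g_1,g_2)=t(Kg_1,\cB g_2)-t(\cB g_1,Kg_2),
\]
and recall that $tK=T+tU$. After integration by parts, the commutator with $T$ contains only the coefficients $t^{-1}\nabla\bb$ and $\nabla\phi_j$. The commutator with $tU$ is multiplication by $-i\sum_j\frac{Q_j}{m_j}\bb(v_j)\cdot\nabla_jU$. Hence
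\begin{equation}\label{Cbound0}
|\cC(g_1,g_2)|\lesssim\beta\|\nabla g_1\|\|\nabla g_2\|+\|\bb\|_\infty\|Ug_1\|\|Ug_2\| .
\end{equation}

Let $t_0=R^4$. For $t\leq t_0$ the quantity $E_0=t(w,Kw)$ satisfies $\dot E_0\leq E_0+|\cC(w,w)|\leq C_RE_0$. Also $E_0(s)\lesssim\|\nabla f\|^2+s^2\|f\|^2$, because $sU\leq U^2+s^2$. This proves the theorem for $t\leq t_0$, so from now on we assume $s\geq t_0$. Then $h\leq R^{-3/4}$, which is at most $h_0$ for large $R$, and $\|\bb\|_\infty\leq\beta h^{-1}$. Thus
\begin{equation}\label{Cbound}
|\cC(g_1,g_2)|\lesssim\beta\bigl(\|\nabla g_1\|+h^{-1}\|Ug_1\|\bigr)\|\nabla g_2\| .
\end{equation}

\medskip\noindent\emph{Step 2. The truncated energy.} Define
\[
z=S^2w,\qquad E=\|z\|_\Lambda^2,\qquad \cD=h^{-1}\|Uz\| .
\]
We will often use that
\[
\|\nabla z\|+(t\Lambda)^{1/2}\|z\|\lesssim E^{1/2},\qquad t\|z\|\|Uz\|\leq E^{1/2}\cD .
\]
The function $z$ belongs to $C_tH^2\cap C^1_tL^2$ and satisfies
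\begin{equation}\label{zeq}
\dot z=-i(Kz+\cB z+r)+\zeta,\qquad r=[S^2,\cB]w,\qquad \zeta=(\dot SS+S\dot S)w .
\end{equation}
From $\dot K=U-K$ and $\dot\Lambda=\Lambda/3$ we find $(K+\Lambda)\dot S=UG-\frac43\Lambda S$. Hence
\begin{equation}\label{zeta}
(K+\Lambda)\zeta=UGSw+SUGw-\tfrac83\Lambda z .
\end{equation}
For $g_1,g_2\in\Sigma$ we have $t((K+\Lambda)g_1,[S,\cB]g_2)=\cC(g_1,Gg_2)$, and therefore
\begin{equation}\label{rform}
t\bigl((K+\Lambda)g_1,r\bigr)=\cC(g_1,GSw)+\cC(Sg_1,Gw).
\end{equation}
Since $t\partial_t\bigl(t(K+\Lambda)\bigr)=tU+\frac43t\Lambda$, we obtain
\begin{equation}\label{Edot0}
\begin{split}
\dot E={}&t(z,Uz)-4t\Lambda\|z\|^2+2t\re(z,UGSw)+2t\re(z,SUGw)\\
&+2t\im\bigl((K+\Lambda)z,\cB z+r\bigr).
\end{split}
\end{equation}

The first term is at most $E^{1/2}\cD$. By \eqref{UG}, the third term is at most $2t\Lambda\|z\|^2$. In the fourth term we use \eqref{omega} to write
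\[
U=\Lambda\omega+\Lambda\omega^2+(U+\Lambda)\omega^3 .
\]
Lemma \ref{resolvent}, \eqref{R5} and \eqref{UG} give
\begin{align}
\Lambda\|S\omega Gw\|&\leq\|UGSw\|+Ch\Lambda\|\omega^2Gw\|\leq(1+Ch)\Lambda\|z\|,\label{crit}\\
\Lambda\|S\omega^2Gw\|&\lesssim\Lambda\|\omega^2SGw\|+\Lambda\|\omega^3Gw\|\lesssim\Lambda\|\omega Gz\|\lesssim\Lambda\|\omega z\|\leq\|Uz\|,\nonumber\\
t\bigl|\bigl(Sz,(U+\Lambda)\omega^3Gw\bigr)\bigr|&\leq\|z\|_\Lambda\|\omega^3Gw\|_\Lambda\lesssim E^{1/2}(t\Lambda)^{1/2}\|\omega z\|\leq E^{1/2}\cD .\nonumber
\end{align}
So the fourth term is at most $2t\Lambda\|z\|^2+ChE+CE^{1/2}\cD$. The leading parts of the third and fourth terms cancel the second term exactly.

By \eqref{rform}, the last term in \eqref{Edot0} is at most $|\cC(z,z)|+2|\cC(z,GSw)|+2|\cC(Sz,Gw)|$. We apply \eqref{Cbound}. The gradients of the second arguments are $O(\ell)$ by \eqref{R4}, and
\[
h^{-1}\|USz\|\leq\cD+h^{-1}\Lambda\|z\|\leq\cD+E^{1/2}.
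\]
Altogether,
\begin{equation}\label{Edot}
\dot E\leq C\bigl(hE+E^{1/2}\cD+\beta\ell(E^{1/2}+\cD)\bigr).
\end{equation}

\medskip\noindent\emph{Step 3. The Morawetz correction.} Let $\nu=h^{-2}(z,Mz)$. Since $h^{-2}(t\Lambda)^{-1/2}=R^{-3/2}$, we have
\begin{equation}\label{nu}
|\nu|\lesssim R^{-3/2}E .
\end{equation}
We need $L^2$-bounds for the error terms in \eqref{zeq}. By \eqref{zeta} and $U=\Lambda\omega+(U+\Lambda)\omega^2$,
\[
\Lambda\|\zeta\|\lesssim\|UGSw\|+\Lambda\|S\omega Gw\|+\|G(U+\Lambda)\omega^2Gw\|+\Lambda\|z\|\lesssim\Lambda\|z\| .
\]
Here we used \eqref{crit}, \eqref{R3}, and the fact that $G(U+\Lambda)$ has norm at most $2\Lambda$ by \eqref{UG}. Taking $g_1=(K+\Lambda)^{-1}\phi$ in \eqref{rform} and using \eqref{UG}, \eqref{Cbound} and \eqref{R4}, we get
\[
\|r\|\lesssim\beta(th)^{-1}\ell=\beta(t\Lambda)^{-1/2}\ell .
\]
The first order part of $\cB z$ has norm $\lesssim t^{-1}\|\bb\|_\infty\|\nabla z\|\lesssim\beta(t\Lambda)^{-1/2}E^{1/2}$. For the potential part,
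\[
\bigl|2\im(Mz,\phi_j(v_j)z)\bigr|=\Bigl|\int X_j\cdot\nabla\phi_j(v_j)\,|z|^2\Bigr|\lesssim\beta\|z\|\|\nabla z\| .
\]
We insert these bounds and Lemma \ref{positive} in $\dot\nu=\frac23\nu+2h^{-2}\re(Mz,\dot z)$. This gives
\begin{equation}\label{nudot}
\dot\nu\geq\kappa\cD^2-CR^{-3/2}(E+\beta\ell^2).
\end{equation}
Put $\widetilde E=E-R^{3/4}\nu$. For large $R$ we have $\frac12E\leq\widetilde E\leq2E$ by \eqref{nu}. By \eqref{Edot}, \eqref{nudot} and Young's inequality,
\begin{equation}\label{Etilde}
t\partial_t\widetilde E\leq C(R^{-3/4}+\beta)E+C\beta\ell^2-\cD^2 .
\end{equation}

\medskip\noindent\emph{Step 4. The kinetic energy.} The energy $E$ does not control $\ell$ at low energies, so we also consider
\[
F=(w,Tw)+t(w,U\omega^3w)=t\bigl(w,(K-U_*)w\bigr),\qquad U_*=\Lambda(\omega+\omega^2+\omega^3).
\]
Clearly $\ell^2\lesssim F$. We first show that
\begin{equation}\label{aux}
t(w,U\omega^3w)\lesssim E,\qquad \|U\omega w\|\lesssim h(\cD+E^{1/2}).
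\end{equation}
Write $w=z+Gg$ with $g=(1+S)w$. By \eqref{R3}, $\|\omega^2g\|+\|\omega Sg\|\lesssim\|z\|$. Since $U\omega^3=(U+\Lambda)\omega^4$, the first bound in \eqref{aux} follows from \eqref{R1}. For the second bound we write $\omega Gg=G\omega g+[S,\omega]g$. Then \eqref{UG}, Hardy's inequality and \eqref{R2} give
\[
\|U\omega Gg\|\lesssim\Lambda\|S\omega g\|+\|[S,\omega]g\|_\Lambda\lesssim\Lambda\|z\|\leq hE^{1/2},
\]
as required.

Since $\omega$ decreases with $t$,
\[
\dot F\leq t(w,U\omega^3w)-2\im(U_*w,Tw)+2\im\bigl((T+tU\omega^3)w,\cB w\bigr).
\]
We have $|\nabla U_*|\lesssim\Lambda^2\omega^2$. So the second term is $\lesssim\Lambda^2\|\omega^2w\|\,\ell\lesssim\Lambda^2\|z\|\,\ell\leq R^{3/2}E^{1/2}\ell$. The third term is computed as in Step 1, with $U\omega^3$ in place of $U$. Since $|\nabla(U\omega^3)|\lesssim U^2\omega$, it is $\lesssim\beta\ell^2+\beta h^{-1}\ell\,\|U\omega w\|$. By \eqref{aux} and Young's inequality,
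\begin{equation}\label{Fdot}
\dot F\leq(\gamma+C\beta)F+C\gamma^{-1}R^3E+C\beta\cD^2 .
\end{equation}

\medskip\noindent\emph{Step 5. Conclusion.} First fix $R$ so large that $CR^{-3/4}\leq\gamma/4$. Then fix $\Gamma\geq1$ with $C\gamma^{-1}R^3\leq\gamma\Gamma/4$. Finally take $\beta$ so small that $\beta\Gamma\ll\gamma$. By \eqref{Etilde} and \eqref{Fdot},
\[
t\partial_t(F+\Gamma\widetilde E)\leq2\gamma\,(F+\Gamma\widetilde E).
\]
At time $s$, both $F$ and $E$ are at most $\|f\|_\Lambda^2\lesssim\|\nabla f\|^2+s^2\|f\|^2$. The theorem follows by integration.
\end{proof}

To estimate the current we also need a weight and a second derivative. Put
\[
\cN(t)=\|\jp v^2w(t)\|+\|\jp v\nabla w(t)\|+t^{-1}\|\nabla^2w(t)\| .
\]
As in \cite{GV2}, we obtain the second derivatives from the time derivative of $w$. This avoids second derivatives of $V$.

\begin{lemma}\label{second}
There are $\beta_0,C_0>0$ with the following property. Suppose that $\beta\leq\beta_0$ and
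\begin{equation}\label{hyp}
\|\bb\|_Y\leq\beta,\qquad \int_t^{\min\{2t,t_*\}}\|\dot\bb(s)\|_3\,\frac{ds}s\leq\beta\quad\text{for }1\leq t\leq t_* .
\end{equation}
Then the solution of the linear Schr\"odinger equation with $\psi(1)=\psi_0\in\Sigma$ satisfies
\[
\cN(t)\leq C_0\eta t^\delta,\qquad \|\jp v^2w(t)\|\leq C_0\eta\qquad\text{for }1\leq t\leq t_* .
\]
\end{lemma}

\begin{proof}
Let $n=\sup_tt^{-\delta}\cN(t)$, which is finite by Lemma \ref{weights}. We have $\cN(1)\lesssim\eta$. Theorem \ref{prop} with $\gamma=\delta/2$ gives $\|w(t)\|_{H^1}\lesssim\eta t^{\delta/2}$.

The function $g=\cK w=i\dot w$ belongs to $C_tL^2$, and $\|g\|\lesssim\cN$. In the sense of distributions it satisfies $i\dot g=\cK g+i\dot\cK w$, where
\[
\dot\cK w=-t^{-1}T_{\bb}w+\sum_jQ_j\,\dot\bb(v_j)\cdot\Bigl(\frac{D_j}{m_jt}-v_j\Bigr)w .
\]
The sum has norm $\lesssim\|\dot\bb\|_3\cN$. By Theorem \ref{local}(b), $t\partial_t\|g\|^2=2\re(g,\dot\cK w)$. Lemma \ref{positive} gives
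\[
-\re(g,t^{-1}T_{\bb}w)\leq-\|t^{-1}T_{\bb}w\|^2+\|Vw\|\,\|t^{-1}T_{\bb}w\|\leq\|Vw\|^2\lesssim\beta^2\cN^2 .
\]
Thus $t\partial_t\|g\|^2\lesssim(\beta+\|\dot\bb\|_3)\cN^2$. Integrating over dyadic intervals, we get $\|g(t)\|\lesssim\eta+\sqrt\beta\,nt^\delta$. By Lemma \ref{positive} again, $\|t^{-1}T_{\bb}w\|\leq\|g-Vw\|$. Since $t^{-1}\|(T_{\bb}-T)w\|\lesssim\beta\cN$, it follows that
\[
t^{-1}\|\nabla^2w(t)\|\lesssim(\eta+\sqrt\beta\,n)\,t^\delta .
\]

Next, $[v_j,T_{\bb}]=-im_j^{-1}D_j$, so
\[
v_jw(t)=\cU(t,1)v_jw(1)-\frac1{m_j}\int_1^t\cU(t,s)D_jw(s)\,\frac{ds}{s^2}.
\]
We have $\|D_jw\|\lesssim\|\nabla w\|$ and $\|\nabla D_jw\|\lesssim\|\nabla^2w\|+s\|w\|_{H^1}$ at time $s$. Theorem \ref{prop} therefore gives
\[
\|v_jw(t)\|_{H^1}\lesssim\eta t^{\delta/2}+(\eta+\sqrt\beta\,n)\int_1^t(t/s)^{\delta/2}s^{\delta-1}\,ds\lesssim(\eta+\sqrt\beta\,n)\,t^\delta .
\]
Finally, $\|[\,|v|^2,T_{\bb}]w\|\lesssim\|\jp vw\|_{H^1}$. Duhamel's formula, which again contains the integrable factor $s^{-2}$, gives $\||v|^2w(t)\|\lesssim\eta+\sqrt\beta\,n$.

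We have shown that $n\lesssim\eta+\sqrt\beta\,n$. For small $\beta_0$ this yields $n\lesssim\eta$, and both assertions follow.
\end{proof}

\section{The Wave Equation}\label{wave}

The field $\ba=\bA/c$ solves $\partial_t^2\ba-c^2\Delta\ba=4\pi P\bJ$. Put $\mathfrak s(\tau)=\sin(c\tau|\nabla|)/(c|\nabla|)$. Then $\ba=\ba^f+\ba^r$, where $\ba^f$ is the free wave with the given data and
\begin{equation}\label{ret}
\ba^r(t)=4\pi\int_1^t\mathfrak s(t-s)P\bJ(s)\,ds .
\end{equation}
Let $\bb^f$ and $\bb^r$ be the corresponding fields in \eqref{change}. For any $\bI$, and with $\bJ$ related to $\bI$ as in \eqref{current}, we write $\bb^r=\cL\bI$. By scaling,
\begin{gather*}
\|\bb\|_3=\|\ba\|_3,\qquad \|\Omega\bb\|_3=\|\Omega\ba\|_3,\qquad \|\dot\bb\|_3=\|(t\partial_t+x\cdot\nabla+1)\ba\|_3,\\
\|\bb\|_\infty=t\|\ba\|_\infty,\qquad \|\nabla\bb\|_\infty=t^2\|\nabla\ba\|_\infty,\qquad \|\nabla^2\bb\|_2=t^{3/2}\|\nabla^2\ba\|_2 .
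\end{gather*}

\begin{lemma}\label{free}
We have $\|\bb^f\|_Y\lesssim c^{-1}\mu$, and for $t>1$,
\[
\|\bb^f(t)\|_3\lesssim c^{-1}\mu t^{-1/3},\qquad \|\dot\bb^f(t)\|_3\lesssim c^{-1/3}\mu\,(t-1)^{-1/3}.
\]
\end{lemma}

\begin{proof}
Write $\ba^f(t)=c^{-1}\bm F(c(t-1))$, where $\bm F(\tau)$ is the free wave of unit speed with data $(\bA_0,c^{-1}\bA_1)$. Let $\Xi$ be one of the operators $1$, $\partial_\tau$, $\partial_k$, $\Omega_{kl}$ and $\tau\partial_\tau+x\cdot\nabla$. Then $\Xi\bm F$ is a free wave whose data have norm $\lesssim\mu$ in $(H^2\cap W^{2,1})\times(H^1\cap W^{1,1})$, with the classical Sobolev spaces for $p=1$. Kirchhoff's formula and the energy estimate give $\|\Xi\bm F\|_p\lesssim\mu\jp\tau^{-1+2/p}$ for $2\leq p\leq\infty$, and $\|\nabla^2\bm F\|_2\lesssim\mu$. It remains to note that $\jp{c(t-1)}\gtrsim t$ and
\[
(t\partial_t+x\cdot\nabla+1)\ba^f=c^{-1}(\tau\partial_\tau+x\cdot\nabla+1)\bm F+\partial_\tau\bm F .\qedhere
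\]
\end{proof}

We use two dispersive estimates. The first is the classical inequality \cite{Br}
\begin{equation}\label{Lp}
\|e^{\pm i\tau|\nabla|}f\|_3\lesssim\tau^{-1/3}\bigl\||\nabla|^{2/3}f\bigr\|_{3/2},\qquad\tau>0.
\end{equation}
The second takes into account that the current at time $s$ lives at distance $O(s)$ from the origin.

\begin{lemma}\label{kernel}
For $m\in C_0^\infty(\R^3\setminus\{0\})$ and $\lambda,\tau,s>0$,
\[
\|e^{\pm i\tau|\nabla|}m(-i\nabla/\lambda)f\|_\infty\leq C_m\,\lambda^{\frac{11}6}\,\tau^{-\frac23}\Bigl(\frac s{s+\tau}\Bigr)^{\frac13}\|\jp{x/s}^{1/2}f\|_{6/5}.
\]
\end{lemma}

\begin{proof}
By stationary phase, the convolution kernel $k$ of the operator satisfies
\[
|k(x)|\lesssim\lambda^3(1+\lambda\tau)^{-1}\bigl(1+\lambda\bigl||x|-\tau\bigr|\bigr)^{-1}.
\]
The part of a sphere that lies in a ball of radius $\varrho$ has area at most $4\pi\varrho^2$. So the integral of $\jp{y/s}^{-3}$ over any sphere of radius $r$ is $\lesssim\min\{r,s\}^2$. In polar coordinates centered at $x$ we obtain
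\[
\int|k(x-y)|^6\jp{y/s}^{-3}dy\lesssim\frac{\lambda^{17}\min\{s,\tau+\lambda^{-1}\}^2}{(1+\lambda\tau)^6}\leq\lambda^{11}\,\frac{\min\{s,\tau\}^2}{\tau^6}.
\]
H\"older's inequality completes the proof.
\end{proof}

We measure currents on $[1,t_*]$ in the norm
\[
\|\bI\|_Z=\sup_t\Bigl(\|\jp y\bI\|_{W^{2/3,3/2}}+t^{-\frac18}\bigl\|\jp y^{1/2}\bigl(|\bI|+|\curl\bI|+t^{-1}|\nabla\curl\bI|\bigr)\bigr\|_{6/5}\Bigr).
\]
The embeddings $W^{2/3,3/2}\subset L^2$ and $W^{1,6/5}\subset L^2$ and scaling give
\begin{equation}\label{JL2}
\|\bJ(t)\|_2\lesssim t^{-3/2}\|\bI\|_Z,\qquad \|\curl\bJ(t)\|_2\lesssim t^{-11/8}\|\bI\|_Z .
\end{equation}

\begin{lemma}\label{retarded}
The field $\bb^r=\cL\bI$ satisfies $\|\bb^r\|_Y\lesssim c^{-1}\|\bI\|_Z$ and
\begin{equation}\label{L3}
\|\bb^r(t)\|_3+\|\Omega\bb^r(t)\|_3+c^{-1}\|\dot\bb^r(t)\|_3\lesssim c^{-\frac43}\int_1^t(t-s)^{-\frac13}s^{-\frac23}\|\jp y\bI(s)\|_{W^{2/3,3/2}}\,ds .
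\end{equation}
The estimate \eqref{L3} remains true if the lower limit $1$ is replaced by $0$, both here and in \eqref{ret}.
\end{lemma}

\begin{proof}
The rotations commute with $\mathfrak s$, and $[\Omega,P]$ is a Mikhlin multiplier of order zero. The operator $x\cdot\nabla$ commutes with $P$, and $[x\cdot\nabla,\mathfrak s(\tau)]=\mathfrak s(\tau)-\tau\mathfrak s'(\tau)$. Hence, as in \cite[Lemma 3.1]{GV3},
\[
(t\partial_t+x\cdot\nabla+1)\ba^r=4\pi\int_1^t\Bigl(\mathfrak s(t-s)P(x\cdot\nabla+2)\bJ(s)+s\cos\bigl(c(t-s)|\nabla|\bigr)P\bJ(s)\Bigr)ds .
\]
Both $\Omega\bI$ and $y\cdot\nabla\bI$ are linear combinations of $\bI$ and of the functions $\partial_l(y^k\bI)$. Also $\||\nabla|^{-1/3}\bI\|_{3/2}\lesssim\|\bI\|_{9/7}\lesssim\|\jp y\bI\|_{3/2}$. After scaling we find, for $\Xi\in\{1,\Omega,x\cdot\nabla\}$,
\[
\bigl\||\nabla|^{-1/3}\Xi\bJ(s)\bigr\|_{3/2}+s\bigl\||\nabla|^{2/3}\bJ(s)\bigr\|_{3/2}\lesssim s^{-2/3}\|\jp y\bI(s)\|_{W^{2/3,3/2}} .
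\]
Now \eqref{L3} follows from \eqref{Lp} with $\tau=c(t-s)$, for either lower limit. Since $\int_0^t(t-s)^{-1/3}s^{-2/3}ds$ does not depend on $t$, this bounds the first two terms of $\|\bb^r\|_Y$. The last term is bounded by \eqref{JL2}, because $\|\nabla^2\ba^r\|_2\lesssim c^{-1}\int\|\curl\bJ\|_2\,ds$.

For the two $L^\infty$-norms we normalize $\|\bI\|_Z=1$. The norms of $\bJ(s)$, $\curl\bJ(s)$ and $\nabla\curl\bJ(s)$ in $L^{6/5}$ with weight $\jp{x/s}^{1/2}$ are then at most $s^{-3/8}$, $s^{-11/8}$ and $s^{-11/8}$. Let $\Pi_\lambda$, $\lambda\in2^{\mathbb Z}$, be a Littlewood-Paley decomposition. Since $P=(-\Delta)^{-1}\curl\curl$, we can express $\Pi_\lambda P\bJ$ through any one of these three functions. The bound in Lemma \ref{kernel} decreases with $\tau$, and $c\geq1$. For $|\alpha|\leq1$ we therefore get
\[
\|\partial^\alpha\Pi_\lambda\mathfrak s(t-s)P\bJ(s)\|_\infty\lesssim c^{-1}(t-s)^{-\frac23}t^{-\frac13}s^{-\frac1{24}}\,\lambda^{\frac56+|\alpha|}\min\Bigl\{1,\frac1{\lambda s},\frac1{\lambda^2s}\Bigr\}.
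\]
The sum over $\lambda$ of the last two factors is $\lesssim s^{-5/6}$ if $\alpha=0$, and $\lesssim s^{-1}$ if $|\alpha|=1$. Consequently,
\begin{align*}
\|\ba^r(t)\|_\infty&\lesssim c^{-1}t^{-\frac13}\int_1^t(t-s)^{-\frac23}s^{-\frac78}\,ds\lesssim c^{-1}t^{-\frac78},\\
\|\nabla\ba^r(t)\|_\infty&\lesssim c^{-1}t^{-\frac13}\int_1^t(t-s)^{-\frac23}s^{-\frac{25}{24}}\,ds\lesssim c^{-1}t^{-1}.\qedhere
\end{align*}
\end{proof}

\section{The Bootstrap Argument}\label{boot}

Let $(\psi,\bA)$ now be the maximal solution given by Theorem \ref{local}. We split the currents in \eqref{current} as
\[
\bq_j=\bq_j^0-\frac{Q_j}{m_j}\bb\rho_j,\qquad \bq_j^0=\frac1{m_j}\im\int\overline w\,\nabla_jw\,dv_j',\qquad
\bI=\bI^0-t^{-1}\bb\,\tilde\rho,
\]
where $\tilde\rho=\sum_jQ_j^2m_j^{-1}\rho_j$ and $\bI^0=\sum_jQ_j(y\rho_j+t^{-1}\bq_j^0)$.

\begin{lemma}\label{field}
Suppose that $\cN(t)\leq nt^\delta$ on $[1,t_*]$, and that $c^{-1}(n^2+\mu)$ is sufficiently small. Then
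\[
\|\bb\|_Y\lesssim c^{-1}(n^2+\mu),\qquad \|\bI\|_Z\lesssim n^2,
\]
and \eqref{hyp} holds with $\beta\lesssim c^{-1/3}(n^2+\mu)$. Moreover, for $1\leq t\leq t'\leq\min\{2t,t_*\}$,
\begin{equation}\label{cauchy}
\bigl\|\jp y^2\bigl(\rho_j(t')-\rho_j(t)\bigr)\bigr\|_{W^{2/3,3/2}}+t^{-1}\|\jp y\bq_j(t)\|_{W^{2/3,3/2}}\lesssim n^2t^{-\frac1{12}}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Bilinear estimates.} Put
\[
u_1=\jp v|w|+t^{-1}|\nabla w|,\qquad u_2=\jp v(|w|+|\nabla w|)+t^{-1}|\nabla^2w| .
\]
Then $\|u_2\|+\|\jp vu_1\|+\|u_1\|_{6;j}\lesssim\cN$. By H\"older's inequality, also $\|\jp v^{1/2}u_1\|_{3;j}\lesssim\cN$. So the function $e=\sum_j\int u_1u_2\,dv_j'$ on $\R^3$ satisfies
\[
\|e\|_{3/2}+\|\jp y^{1/2}e\|_{6/5}\lesssim\cN^2 .
\]
Differentiating under the integral sign, we see that each of the functions
\begin{gather*}
\jp y^2\rho_j,\quad \jp y^2\nabla\rho_j,\quad t^{-1}\jp y\nabla^2\rho_j,\quad \jp y^2\bq_j^0,\quad t^{-1}\jp y\nabla\bq_j^0,\\
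\bI^0,\quad \curl\bI^0,\quad t^{-1}\nabla\curl\bI^0
\end{gather*}
is pointwise $O(e)$. For the last one we use that $m_j\curl\bq_j^0=\im\int\nabla_j\overline w\times\nabla_jw\,dv_j'$ contains no second derivatives. In particular,
\begin{equation}\label{bil}
\|\jp y^2\rho_j\|_{W^{1,3/2}}+\|\jp y^2\rho_j\|_3+\|\jp y^2\bq_j^0\|_{3/2}+t^{-1}\|\jp y\bq_j^0\|_{W^{1,3/2}}\lesssim\cN^2 .
\end{equation}
For any vector field $\bb'$ with $\|\bb'\|_Y<\infty$ it follows that
\begin{equation}\label{bil2}
\|\jp y^2\bb'\rho_j\|_{3/2}+t^{-1}\|\jp y\bb'\rho_j\|_{W^{1,3/2}}\lesssim\|\bb'\|_Y\cN^2 .
\end{equation}
In addition, $\bI'=t^{-1}\bb'\tilde\rho$ satisfies
\[
|\bI'|+|\nabla\bI'|+t^{-1}|\nabla^2\bI'|\lesssim\|\bb'\|_Y\,e+t^{-2}|\nabla^2\bb'|\,\tilde\rho .
\]
We estimate the last term in weighted $L^{6/5}$ by $t^{-2}\|\nabla^2\bb'\|_2\|\jp y^{1/2}\tilde\rho\|_3$. Interpolating in \eqref{bil2} and using $\cN^2\leq n^2t^{1/12}$, we obtain
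\begin{equation}\label{contract}
\|t^{-1}\bb'\tilde\rho\|_Z\lesssim n^2\|\bb'\|_Y .
\end{equation}

\emph{The norm $\|\bb\|_Y$ is finite.} The estimates above show that $\|\bI^0\|_Z<\infty$ on the compact interval $[1,t_*]$. By \eqref{contract} and Lemmas \ref{free} and \ref{retarded}, the affine map
\[
\bb'\mapsto\bb^f+\cL\bI^0-\cL(t^{-1}\bb'\tilde\rho)
\]
is a contraction in the norm of $Y$. The field $\bb$ is a fixed point of the same map in $L_t^\infty L^3$. There the fixed point is unique by Gronwall's inequality, since $\tilde\rho$ is bounded and $\mathfrak s(\tau)P$ has norm $O(\tau)$ on $L^3$. So $\bb$ is the fixed point in $Y$.

\emph{Uniform bounds.} Let $n_1^2=n^2(1+\|\bb\|_Y)$. By \eqref{bil} and \eqref{bil2},
\[
\|\jp y^2\bq_j\|_{3/2}+t^{-1}\|\jp y\bq_j\|_{W^{1,3/2}}\lesssim n_1^2t^{1/12}.
\]
Interpolation gives $t^{-1}\|\jp y\bq_j\|_{W^{2/3,3/2}}\lesssim n_1^2t^{-1/4}$. By the continuity equation in \eqref{current}, the function $\jp y^2(\rho_j(t')-\rho_j(t))$ is $O(n_1^2t^{-1+1/12})$ in $W^{-1,3/2}$. By \eqref{bil} it is $O(n^2t^{1/12})$ in $W^{1,3/2}$. Interpolating with weights $\frac16$ and $\frac56$ proves \eqref{cauchy} with $n_1$ in place of $n$.

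Summation over dyadic times now gives $\|\jp y^2\rho_j(t)\|_{W^{2/3,3/2}}\lesssim n_1^2$ uniformly in $t$. Together with the bilinear estimates this yields $\|\bI\|_Z\lesssim n_1^2$. By Lemmas \ref{free} and \ref{retarded},
\[
\|\bb\|_Y\lesssim c^{-1}\mu+c^{-1}n^2(1+\|\bb\|_Y).
\]
We absorb the last term and conclude that $\|\bb\|_Y\lesssim c^{-1}(n^2+\mu)\lesssim1$, so $n_1\lesssim n$. The same two lemmas give $\|\dot\bb(t)\|_3\lesssim c^{-1/3}(n^2+\mu(t-1)^{-1/3})$, which implies \eqref{hyp}.
\end{proof}

\begin{proof}[Proof of global existence and of Theorem \ref{main}\textup{(i)}]
We may assume that $\eta>0$. Let $C_0$ be the constant of Lemma \ref{second}, enlarged so that $\cN(1)\leq C_0\eta$. The function $\cN$ is continuous by Lemma \ref{weights}.

Suppose that $\cN(t)\leq2C_0\eta t^\delta$ on some interval $[1,t_*]$. If $\varepsilon_0$ is small, then Lemma \ref{field} gives \eqref{hyp} with $\beta\lesssim\varepsilon$, and $\beta\leq\beta_0$. Lemma \ref{second} then improves the assumption to $\cN(t)\leq C_0\eta t^\delta$. By continuity, this bound and all conclusions of the two lemmas hold on the whole interval of existence.

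By \eqref{change},
\[
\|\psi(t)\|_{H^2}\lesssim\|\jp v^2w(t)\|+t^{-1}\cN(t)\lesssim\eta .
\]
By \eqref{JL2}, $\|P\bJ(t)\|_{H^1}$ is integrable. So $(\bA,\partial_t\bA)$ stays bounded in $H^2\times H^1$ on bounded time intervals, and Theorem \ref{local}(a) shows that the solution is global. The other two estimates in (i) are the bounds for $\|\nabla w\|$ and $\|\nabla\bb\|_\infty$.
\end{proof}

\section{Asymptotics}\label{asymptotics}

By \eqref{cauchy}, the densities $\rho_j(t)$ converge to limits $\rho_j^\infty$. With $\bI_\infty=y\sum_jQ_j\rho_j^\infty$ we have
\begin{equation}\label{Iconv}
\|\jp y\bI_\infty\|_{W^{2/3,3/2}}\lesssim\eta^2,\qquad \|\jp y(\bI(t)-\bI_\infty)\|_{W^{2/3,3/2}}\lesssim\eta^2t^{-\frac1{12}}.
\end{equation}
Define $\bA_\infty$ by \eqref{Ainf} and put $\bb_\infty=\bA_\infty/c$. We will check below that $\rho_j^\infty=\int|W|^2dv_j'$.

\begin{proof}[Proof of Theorem \ref{main}\textup{(iii)}]
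By \eqref{JL2} we have $\int_t^\infty\|\bJ(s)\|_2\,ds\lesssim\eta^2t^{-1/2}$. The energy estimate for the wave equation then gives the first assertion, with
\[
\bA_+(t)=c\,\ba^f(t)+4\pi c\int_1^\infty\mathfrak s(t-s)P\bJ(s)\,ds .
\]

By scaling, the time independent field $\bb_\infty$ is the one generated by the current $\bI_\infty$ when the integral in \eqref{ret} starts at $0$. So $\bb^r-\bb_\infty$ is generated by $1_{\{s\geq1\}}\bI(s)-\bI_\infty$. This current obeys the second bound in \eqref{Iconv} for all $s>0$. Hence \eqref{L3} and Lemma \ref{free} give
\begin{equation}\label{bconv}
\|\bb_\infty\|_3+\|\Omega\bb_\infty\|_3\lesssim\varepsilon,\qquad
\|\bb(t)-\bb_\infty\|_3\lesssim c^{-1}(\eta^2+\mu)\,t^{-\frac1{12}} .
\end{equation}
The last estimate is the second assertion.
\end{proof}

It remains to find the limit of $w$. We remove the logarithmic phase, as is customary for long range nonlinear problems \cite{HN}. The phase is singular here, so we first truncate it.

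\begin{proof}[Proof of Theorem \ref{main}\textup{(ii)}]
Let $V_\infty=-\sum_jQ_jv_j\cdot\bb_\infty(v_j)$, so that $\Theta=U+V_\infty$. Fix $s\geq1$. For $s\leq t\leq2s$ put
\[
\Theta_s=\min\{U,\sqrt s\}+V_\infty,\qquad \tilde w(t)=e^{-i\Theta_s\log(t/s)}w(s).
\]
We have $|\nabla\min\{U,\sqrt s\}|\lesssim\sqrt s\,U$. By \eqref{null} and \eqref{bconv}, $\|\nabla(y\cdot\bb_\infty)\|_3\lesssim1$. Therefore
\[
\|\nabla\tilde w\|\lesssim\eta s^{\frac12+\delta},\qquad \|U\tilde w\|\lesssim\eta s^\delta .
\]
Both $w$ and $\tilde w$ have constant norm, so
\[
t\partial_t\|w-\tilde w\|^2=-2\im\Bigl(\tilde w,\bigl(t^{-1}T_{\bb}+(U-\sqrt s)_++V-V_\infty\bigr)w\Bigr).
\]
The contribution of $t^{-1}T_{\bb}$ is $\lesssim s^{-1}\|\nabla\tilde w\|\|\nabla w\|\lesssim\eta^2s^{-\frac12+2\delta}$. The next term obeys the same bound, because $(U-\sqrt s)_+\leq s^{-1/2}U^2$. In the contribution of $V-V_\infty$ we may replace $\tilde w$ by $\tilde w-w$, since $V-V_\infty$ is real. By \eqref{bconv},
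\[
\|(V-V_\infty)w\|\lesssim\|\bb-\bb_\infty\|_3\,\cN\lesssim\eta s^{-\frac1{24}} .
\]
Integrating from $s$ to $t$, we conclude that $\|w(t)-\tilde w(t)\|\lesssim\eta s^{-1/24}$.

Replacing $\Theta_s$ by $\Theta$ changes $\tilde w$ by at most $2\|1_{\{U>\sqrt s\}}w(s)\|\lesssim\eta s^{-\frac12+\delta}$. Hence
\[
\|e^{i\Theta\log t}w(t)-e^{i\Theta\log s}w(s)\|\lesssim\eta s^{-\frac1{24}}\qquad\text{for }s\leq t\leq2s .
\]
Summing over dyadic times, we find $W\in L^2$ with
\begin{equation}\label{Wconv}
\|e^{i\Theta\log t}w(t)-W\|\lesssim\eta t^{-\frac1{24}} .
\end{equation}
This is \eqref{asym}. It also shows that $|w(t)|^2\to|W|^2$ in $L^1$, so $\rho_j^\infty=\int|W|^2dv_j'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{limit}]
Let $w^C$ correspond to $\psi^C$ under \eqref{change}. Lemma \ref{second} and the preceding proof apply with $\bb=\bb_\infty=0$. They give \eqref{Wconv} for $w^C$, with $\Theta=U$ and a profile $W^C$.

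For the solution of the coupled system we have $\|\cB w\|+\|V_\infty w\|\lesssim\varepsilon\cN$. By Duhamel's formula, $\|w(t)-w^C(t)\|\lesssim\varepsilon\eta t^\delta$. Also $\|(e^{iV_\infty\log t}-1)w(t)\|\lesssim\varepsilon\eta t^\delta\log t$. Therefore
\[
\|W-W^C\|\lesssim\eta\bigl(t^{-\frac1{24}}+\varepsilon t^{\frac1{12}}\bigr)\qquad\text{for all }t\geq1 .
\]
The choice $t=\varepsilon^{-8}$ gives the first bound. For $t\leq\varepsilon^{-8}$ the bound on $|\psi|-|\psi^C|$ follows from the estimate of $w-w^C$. For later times it follows from the first bound and from \eqref{Wconv} for both solutions.
\end{proof}

\end{document}
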